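# The smallest functorial Boolean retraction of distributive semilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehrung proved that every finite distributive semilattice $D$ is a retract of a finite Boolean semilattice, functorially with respect to embeddings. His bound for the size of the Boolean semilattice is a tower of exponentials of height about $2|D|$. We give an explicit functorial retraction with at most $\binom{|D|}{2}$ atoms, and prove that it has the least possible number of atoms for every $D$ simultaneously. Its retraction maps are weakly distributive. We also give a necessary and sufficient condition for an algebra to be a retract of a directed union of prescribed building blocks. These results and their applications settle the five problems in Wehrung's paper.

## 1. Introduction

A *semilattice* is a join-semilattice with zero. Homomorphisms preserve $\vee$ and $0$, and embeddings are injective homomorphisms. A subsemilattice of a finite lattice need not contain $1$ or be closed under meets. A semilattice is *distributive* if $c\le a\vee b$ implies $c=a'\vee b'$ for some $a'\le a$ and $b'\le b$. It is *ultraboolean* if it is a directed union of finite Boolean subsemilattices.

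A *functorial retraction* $(\Psi,\varepsilon,\mu)$ consists of a functor $\Psi$ from finite distributive semilattices with embeddings to finite Boolean semilattices with embeddings, together with homomorphisms $\varepsilon_D\colon D\to\Psi(D)$ and $\mu_D\colon\Psi(D)\to D$. For every embedding $f\colon C\to D$ we require
$$\mu_D\varepsilon_D=\mathrm{id}_D,\qquad \Psi(f)\varepsilon_C=\varepsilon_Df,\qquad \mu_D\Psi(f)=f\mu_C .$$

A homomorphism $\mu$ is *weakly distributive* if $\mu(c)\le a\vee b$ implies $c=x\vee y$ for some $x,y$ with $\mu(x)\le a$ and $\mu(y)\le b$. (In [W1] this is required only when $\mu(c)=a\vee b$.)

### Previous results

Every distributive semilattice is a directed union of finite distributive subsemilattices (Pudlák [P, Fact 4]). It is also a direct limit of finite Boolean semilattices, with maps that need not be injective (Bulman-Fleming and McDowell; see [GW, Theorem 6.6]).

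Wehrung [W1, Theorem 9.5 and Corollary 9.7] proved that a functorial retraction exists, and hence that every distributive semilattice is a retract of an ultraboolean one. He deduced this from a categorical principle [W1, Theorem 5.3] that iterates colimits. The resulting bound on $|\Psi(D)|$ is a tower of height about $2|D|$.

He asked whether the number of atoms can be polynomial in the number of join-irreducibles of $D$ (Problem 1). He also asked whether every distributive semilattice is a weakly distributive image of an ultraboolean one (Problem 2), noting that this holds in the countable case. Problems 3–5 ask for retraction theorems in three other classes. I know of no later improvement of these results and no earlier solution of these problems.

### New results

Let $D$ be a finite distributive lattice. Write $J(D)$ and $M(D)$ for its sets of join- and meet-irreducible elements, with $0\notin J(D)$ and $1\notin M(D)$. Define
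$$w_D(u)=\text{the largest cardinality of a chain in }\{v\in D\setminus M(D): v>u\},$$
$$W(D)=\sum_{u\in D}w_D(u).$$

**Theorem A.**

1. There is a functorial retraction $(\Phi,\varepsilon,\mu)$ such that, for every $D$, the semilattice $\Phi(D)$ has exactly $W(D)$ atoms, $\varepsilon_D$ preserves $1$, and $\mu_D$ is weakly distributive.
2. For every functorial retraction $(\Psi,\varepsilon,\mu)$ and every $D$, the semilattice $\Psi(D)$ has at least $W(D)$ atoms.
3. We have $|D|-1\le W(D)\le\binom{|D|}2$, and the quadratic order is attained. Moreover,
$$\max_{|J(D)|=n}W(D)=W(\mathbf 2^n)=(n-2)2^{n-1}+n+1 .$$

Thus the tower bound is replaced by the exact optimum, and Problem 1 has a negative answer. The next theorem strengthens Wehrung's retraction theorem and answers Problem 2 positively in all cardinalities.

**Theorem B.** Every distributive semilattice $S$ is a retract of an ultraboolean semilattice $\Phi(S)$ by a weakly distributive retraction $\mu_S\colon\Phi(S)\to S$. The construction is functorial on embeddings and sends them to embeddings. If $S$ has a unit, so does $\Phi(S)$.

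Now let $\mathcal B$ be a class of finitely generated algebras of one finitary type, closed under isomorphism and binary products. All algebras are nonempty. Let $\mathcal B^*$ be the class of directed unions of members of $\mathcal B$.

**Theorem C.** An algebra $A$ is a retract of a member of $\mathcal B^*$ if and only if the following holds.

> **(L)** For every finitely generated subalgebra $F\subseteq A$ there are $Q\in\mathcal B^*$, a subalgebra $B\in\mathcal B$ of $Q$, and homomorphisms $h\colon A\to Q$ and $m\colon B\to A$ such that $h[F]\subseteq B$ and $mh(c)=c$ for all $c\in F$.

Unlike [W1, Theorem 5.3], this criterion needs no colimits, no shelter and no finiteness of subobject posets. It does use products and does not assert functoriality, so neither statement contains the other. We use it for Problems 3–5. The terms below are recalled in Section 6.

**Theorem D.**

1. Every dimension group is a retract of an ultrasimplicial group in Elliott's sense. This fails for $\mathbf E$-ultrasimplicial groups.
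2. Every direct limit of finite products of monoids $(\mathbb Z/n\mathbb Z)\sqcup\{0\}$, $n\ge1$, is a retract of a directed union of such products.
3. Every join-semidistributive semilattice is a retract of a directed union of finite atomistic join-semidistributive semilattices.

## 2. The weight function

In Sections 2–4, the letters $C,D,E$ denote finite distributive semilattices, and $C\subseteq D$ means that $C$ is a subsemilattice. We write ${\downarrow}u$ and ${\uparrow}u$ for the principal ideal and filter of $u$.

Join-irreducibles of $D$ are join-prime. There is a standard bijection $p\mapsto p^\dagger$ from $J(D)$ to $M(D)$, characterized by
$$p\le d\iff d\nleq p^\dagger\qquad(d\in D).$$
Note that $w_D(1)=0$ and that $w_D(u)\ge1$ for $u<1$.

**Lemma 2.1.** If $u\in C\subseteq D$, then $w_C(u)\le w_D(u)$. The inequality is strict if $u\in M(D)\setminus M(C)$.

*Proof.* Let $v_0<\dots<v_k=1_C$ be a chain in $C\setminus M(C)$. For $i<k$, choose distinct upper covers $a_i,b_i$ of $v_i$ in $C$ with $a_i\le v_{i+1}$, and let $v_i'$ be their meet in $D$. Since $a_i$ and $b_i$ are incomparable, $v_i'\notin M(D)$ and
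$$v_i\le v_i'<a_i\le v_{i+1}.$$
Put $v_k'=1_D$. Then $v_0'<\dots<v_k'$ is a chain in $D\setminus M(D)$ with $v_0'\ge v_0$.

A longest chain in the definition of $w_C(u)$ is empty or ends in $1_C$. Applying the above to it gives the inequality.

If $u\in M(D)\setminus M(C)$, first adjoin $u$ to that chain as its least element $v_0$. Then $v_0'\ne u$, because $u\in M(D)$. So the new chain lies strictly above $u$, and it has $w_C(u)+1$ elements. ∎

*Proof of Theorem A(3).* For $u<1$ we have $1\le w_D(u)\le|\{v:v>u\}|$. Summing gives both bounds.

In the product of chains $D=\{0,1\}\times\{0,\dots,m-1\}$ we have $w_D(0,i)=m-1-i$ for $i\le m-2$. The remaining $m$ elements other than the unit have weight $1$. Hence $W(D)=m(m+1)/2>|D|^2/8$.

In $\mathbf 2^n$, an element of corank $\ell\ge1$ has weight $\max(1,\ell-1)$. Therefore
$$W(\mathbf 2^n)=n+\sum_{\ell=1}^n(\ell-1)\binom n\ell=(n-2)2^{n-1}+n+1.$$
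If $|J(D)|=n$, then $D$ embeds into $\mathbf 2^n$, so $W(D)\le W(\mathbf 2^n)$ by Lemma 2.1. ∎

## 3. The construction

We start from the classical representation $d\mapsto\{u:d\nleq u\}$, discussed in [W1, §1], and repeat each coordinate $u$ exactly $w_D(u)$ times. Put
$$X(D)=\{(u,k):u\in D,\ 1\le k\le w_D(u)\},$$
and let $\Phi(D)$ be the power set of $X(D)$. It has $W(D)$ atoms.

For $p\in J(D)$, let $x_p^D=(p^\dagger,w_D(p^\dagger))\in X(D)$. Define
$$\varepsilon_D(d)=\{(u,k)\in X(D):d\nleq u\},\qquad
\mu_D(U)=\bigvee\{p\in J(D):x^D_p\in U\}.$$
Both maps are homomorphisms, and $\varepsilon_D(1)=X(D)$. Moreover,
$$x_p^D\in\varepsilon_D(d)\iff p\le d, \tag{3.1}$$
so $\mu_D\varepsilon_D=\mathrm{id}_D$.

The map $\mu_D$ sends each atom to $0$ or to a join-prime element. If $\mu_D(U)\le a\vee b$, each atom below $U$ is therefore sent below $a$ or below $b$. Thus $\mu_D$ is weakly distributive.

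By Lemma 2.1, an embedding $f\colon C\to D$ induces an injection $f_*\colon X(C)\to X(D)$, $(u,k)\mapsto(f(u),k)$. Define
$$\Phi(f)(U)=f_*[U]\ \cup\ \bigl(\varepsilon_Df\mu_C(U)\setminus f_*[X(C)]\bigr).$$
This is a homomorphism. It is injective because $U=f_*^{-1}[\Phi(f)(U)]$. Clearly $\Phi(\mathrm{id})=\mathrm{id}$.

All the definitions are invariant under isomorphism, so in checking the remaining identities we may take the embeddings to be inclusions. Then $X(C)\subseteq X(D)$, and for $U\in\Phi(C)$ and $c\in C$ we have
$$\Phi(f)(U)=U\cup\bigl(\varepsilon_D\mu_C(U)\setminus X(C)\bigr),\qquad
\varepsilon_C(c)=\varepsilon_D(c)\cap X(C). \tag{3.2}$$
Taking $U=\varepsilon_C(c)$ gives $\Phi(f)\varepsilon_C=\varepsilon_Df$.

**Lemma 3.1.** Let $C\subseteq D$ and $q\in J(D)$, and suppose that $x_q^D\in X(C)$.

(a) There is $r\in J(C)$ with $x_q^D=x_r^C$ and $q\le r$.

(b) If $p\in J(C)$ and $q$ is maximal in $J(D)\cap{\downarrow}p$, then $r=p$.

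*Proof.* (a) Let $u=q^\dagger$, computed in $D$. The hypothesis says that $u\in C$ and $w_D(u)\le w_C(u)$. By Lemma 2.1 the two weights are equal and $u\in M(C)$. So $u=r^\dagger$, computed in $C$, for some $r\in J(C)$, and $x_q^D=x_r^C$. Since $r\nleq u$, we have $q\le r$.

(b) From $q\le p$ we get $p\nleq u$, and hence $r\le p$. Any $s\in J(D)\cap{\downarrow}p$ satisfies $s\le u$ or $s\ge q$. In the second case $s=q$ by maximality. Therefore $p\le u\vee q\le u\vee r$. Since $p$ is join-prime in $C$ and $p\nleq u$, we get $p\le r$. ∎

**Lemma 3.2.** For an inclusion $f\colon C\to D$ and $U\in\Phi(C)$, we have $\mu_D\Phi(f)(U)=\mu_C(U)$.

*Proof.* Put $c=\mu_C(U)$, and let $x_q^D\in\Phi(f)(U)$. If $x_q^D\in U$, then $q\le c$ by Lemma 3.1(a). Otherwise $x_q^D\in\varepsilon_D(c)$, and $q\le c$ by (3.1). Thus $\mu_D\Phi(f)(U)\le c$.

Conversely, let $x_p^C\in U$. The element $p$ is the join of the maximal elements $q$ of $J(D)\cap{\downarrow}p$. It suffices to show that $x_q^D\in\Phi(f)(U)$ for each such $q$. If $x_q^D\in X(C)$, then $x_q^D=x_p^C\in U$ by Lemma 3.1(b). Otherwise $x_q^D\in\varepsilon_D(c)\setminus X(C)$, since $q\le p\le c$. ∎

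*Proof of Theorem A(1).* Only composition remains to be checked. Let $f\colon C\to D$ and $g\colon D\to E$ be inclusions, and put $c=\mu_C(U)$. By Lemma 3.2 and (3.2),
$$\begin{aligned}
\Phi(g)\Phi(f)(U)&=U\cup\bigl(\varepsilon_D(c)\setminus X(C)\bigr)\cup\bigl(\varepsilon_E(c)\setminus X(D)\bigr)\\
&=U\cup\bigl(\varepsilon_E(c)\setminus X(C)\bigr)=\Phi(gf)(U).\qquad ∎
\end{aligned}$$

*Proof of Theorem B.* By Pudlák's result, $S$ is the directed union of its finite distributive subsemilattices $D$. Put $\Phi(S)=\varinjlim\Phi(D)$. The transition maps are embeddings, so $\Phi(S)$ is ultraboolean. The maps $\varepsilon_D,\mu_D$ induce homomorphisms $\varepsilon_S,\mu_S$ with $\mu_S\varepsilon_S=\mathrm{id}_S$.

An embedding $f\colon S\to T$ of distributive semilattices gives compatible isomorphisms $\Phi(D)\to\Phi(f[D])$, and hence an embedding $\Phi(S)\to\Phi(T)$. Functoriality and naturality pass to the limit. If $S$ has a unit, the $D$ containing it are cofinal, so $\varepsilon_S(1)$ is the unit of $\Phi(S)$.

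Finally, suppose that $\mu_S(c)\le a\vee b$. Choose $D$ with $a,b\in D$ and $c\in\Phi(D)$. Weak distributivity of $\mu_D$ gives the required decomposition of $c$. ∎

## 4. Optimality

Fix an arbitrary functorial retraction $(\Psi,\varepsilon,\mu)$. We do not assume that $\varepsilon$ preserves $1$ or that $\mu$ is weakly distributive.

Let $Y(D)$ be the set of atoms of $\Psi(D)$. For an embedding $f\colon C\to D$ and $y\in Y(D)$, put
$$f^*y=\{x\in Y(C):y\le\Psi(f)(x)\}.$$
For an inclusion we write $y|_C$ instead. Call $y$ a *lift* of $x$ along $f$ if $f^*y=\{x\}$. We use four facts.

* **(F1)** $y\le\varepsilon_D(f(c))$ if and only if $x\le\varepsilon_C(c)$ for some $x\in f^*y$.
* **(F2)** $(gf)^*z=\bigcup_{y\in g^*z}f^*y$. In particular, a lift of a lift is a lift.
* **(F3)** If $x\in f^*y$, then $\mu_D(y)\le f(\mu_C(x))$.
* **(F4)** Every $x\in Y(C)$ has a lift along $f$.

The first three follow from functoriality, naturality, and the join-primeness of atoms. For (F4), injectivity gives $\Psi(f)(x)\nleq\Psi(f)(\neg x)$. Any atom below the left side and not below the right side is a lift.

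The *type* $t(y)$ of $y\in Y(D)$ is the largest $d\in D$ with $y\nleq\varepsilon_D(d)$. Thus
$$y\le\varepsilon_D(d)\iff d\nleq t(y).$$
By (F1), if $y$ is a lift of $x$ along an inclusion $C\subseteq D$ and $t(y)\in C$, then $t(y)=t(x)$.

**Lemma 4.1.** Let $C\subseteq D$ with $1_D\in C$, and let $r\colon D\to C$ be a homomorphism fixing $C$ pointwise. Let $d\in D$ and $x\in Y(C)$ satisfy $x\le\varepsilon_C(r(d))$. Then $x$ has a lift $z\in Y(D)$ with $z\le\varepsilon_D(d)$.

*Proof.* Define embeddings $g_1,g_2\colon D\to D\times D$ by
$$g_1(e)=(e,r(e)),\qquad g_2(e)=(r(e),e).$$
Both restrict on $C$ to the diagonal map $g$. Let $y$ be a lift of $x$ along $g$.

By (F1), $y\le\varepsilon_{D\times D}(g(r(d)))$. Since $g(r(d))\le g_1(d)\vee g_2(d)$, we have $y\le\varepsilon_{D\times D}(g_i(d))$ for some $i$. By (F1) there is $z\in g_i^*y$ with $z\le\varepsilon_D(d)$.

By (F2), $z|_C\subseteq g^*y=\{x\}$. This set is nonempty by (F1), since $z\le\varepsilon_D(1_D)$ and $1_D\in C$. So $z$ is a lift of $x$. ∎

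The union of an ideal and a filter of $D$ is a sublattice, and hence is distributive.

**Lemma 4.2.** Let $u<a$ in $D$, and put $C={\downarrow}u\cup{\uparrow}a$. Every atom in $Y(C)$ of type $u$ has a lift in $Y(D)$ of type $u$.

*Proof.* Take a chain of covers $u=s_0<s_1<\dots<s_m=1$ in $D$, and put $D_j={\downarrow}s_j\cup{\uparrow}a$. Then $D_0=C$ and $D_m=D$. It suffices to lift an atom $x\in Y(D_j)$ of type $u$ to an atom in $Y(D_{j+1})$ of type $u$.

By distributivity, exactly one $d\in J(D)$ satisfies $d\le s_{j+1}$ and $d\nleq s_j$. Every element of $D_{j+1}\setminus D_j$ lies above $d$.

Define $r\colon D_{j+1}\to D_j$ by
$$r(e)=\begin{cases}e&\text{if }e\le s_j,\\ e\vee a&\text{otherwise.}\end{cases}$$
This is a homomorphism fixing $D_j$ pointwise. As $r(d)\ge a$ and $x$ has type $u$, we have $x\le\varepsilon_{D_j}(r(d))$. Lemma 4.1 gives a lift $z\in Y(D_{j+1})$ with $d\nleq t(z)$. Hence $t(z)\in D_j$, and so $t(z)=t(x)=u$. ∎

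Summing the next proposition over $u\in D$ proves Theorem A(2).

**Proposition 4.3.** For each $u\in D$, at least $w_D(u)$ atoms of $\Psi(D)$ have type $u$.

*Proof.* We may assume $k=w_D(u)\ge1$. Choose $u<v_1<\dots<v_k=1$ with all $v_j\notin M(D)$. Put $a_1=v_1$. For $2\le j\le k$, choose distinct upper covers $a_j,b_j$ of $v_{j-1}$ with $a_j\le v_j$. Put $C_j={\downarrow}u\cup{\uparrow}a_j$, so that $C_1\supseteq\dots\supseteq C_k$.

The element $a_j$ is join-irreducible in $C_j$, and $\mu_{C_j}\varepsilon_{C_j}(a_j)=a_j$. Hence there is $x_j\in Y(C_j)$ with
$$x_j\le\varepsilon_{C_j}(a_j),\qquad \mu_{C_j}(x_j)=a_j.$$
Then $x_j\le\varepsilon_{C_j}(c)$ holds exactly when $a_j\le c$, so $x_j$ has type $u$. By Lemma 4.2 it has a lift $y_j\in Y(D)$ of type $u$. We show that the $y_j$ are distinct.

Suppose that $y_i=y_j$ with $i<j$. By (F2), $x_i|_{C_j}=y_i|_{C_j}=\{x_j\}$. Put $v=v_{j-1}$ and
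$$E={\downarrow}u\cup\{e\in D:e>v\}.$$
This is a subsemilattice of $D$ with $C_j\subseteq E\subseteq C_i$. It is distributive, being isomorphic to the sublattice $({\downarrow}u\times\{v\})\cup(\{u\}\times{\uparrow}v)$ of $D\times D$. Since $a_j\wedge b_j=v$ in $D$, every common lower bound of $a_j$ and $b_j$ in $E$ is at most $u$.

We have $a_i\le b_j$, so $x_i\le\varepsilon_{C_i}(b_j)$. By (F1) there is $z\in x_i|_E$ with $z\le\varepsilon_E(b_j)$. By (F2), $z|_{C_j}\subseteq\{x_j\}$. This set is nonempty by (F1), since $z\le\varepsilon_E(1)$ and $1\in C_j$. So (F1) also gives $z\le\varepsilon_E(a_j)$.

Thus $\mu_E(z)$ is a common lower bound of $a_j$ and $b_j$ in $E$. By (F3),
$$a_i=\mu_{C_i}(x_i)\le\mu_E(z)\le u,$$
a contradiction. ∎

This completes the proof of Theorem A. The same method rules out two further strengthenings. In both remarks, $D=\mathbf 2^2=\{0,a,b,1\}$.

**Remark 4.4.** No functorial retraction satisfies $\mu_D^{-1}\{0\}=\{0\}$. Indeed, Proposition 4.3 gives an atom $z$ of type $0$. It lies below both $\varepsilon_D(a)$ and $\varepsilon_D(b)$, so $\mu_D(z)=0$. Hence the remark following Theorem 9.5 of [W1], that the retractions may be taken zero-separating, is incompatible with all the maps $\Psi(f)$ being embeddings. That theorem itself is unaffected.

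**Remark 4.5.** No functorial retraction extends to all homomorphisms. Suppose that one did, so that (F1)–(F3) hold for all homomorphisms. Let $C=\{0,a,1\}$, and let $r\colon D\to C$ fix $C$ and send $b$ to $1$. Choose an atom $x\le\varepsilon_C(a)$ with $\mu_C(x)=a$. By (F1) there is $z\in r^*x$ with $z\le\varepsilon_D(b)$. By (F1) and (F2), $z|_C=\{x\}$, so $z\le\varepsilon_D(a)$ and $\mu_D(z)=0$. Then (F3) gives $a\le r(0)=0$, a contradiction.

## 5. Proof of Theorem C

As in Section 3, the transition maps keep the old coordinates and compute the new ones through the retraction. A related device is the "unfolding" of [W2, §4].

An algebra lies in $\mathcal B^*$ exactly when each of its finite subsets is contained in a subalgebra belonging to $\mathcal B$. So $\mathcal B^*$ is closed under binary products and directed unions.

*Necessity.* Let $P\in\mathcal B^*$, $\varepsilon\colon A\to P$ and $\mu\colon P\to A$ satisfy $\mu\varepsilon=\mathrm{id}_A$. Take $Q=P$ and $h=\varepsilon$. Choose a subalgebra $B\in\mathcal B$ containing $\varepsilon[F]$, and let $m=\mu|_B$.

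*Sufficiency.* Let $I$ be the set of nonempty finite subsets of $A$. By recursion on $|j|$, for $j\in I$, let $F_j$ be the subalgebra generated by $j$ and all $m_i[B_i]$ with $i\in I$, $i\subsetneq j$. It is finitely generated. Let $(Q_j,B_j,h_j,m_j)$ witness (L) for $F_j$. Define
$$P_j=\Bigl\{q\in\prod_{i\in I}Q_i:\ q_j\in B_j,\ \text{ and }\ q_i=h_im_j(q_j)\text{ for all }i\nsubseteq j\Bigr\}.$$
This is a subalgebra of the product. It is isomorphic to the finite product $B_j\times\prod_{i\subsetneq j}Q_i$, so $P_j\in\mathcal B^*$.

Let $j\subsetneq k$ and $q\in P_j$, and put $c=m_j(q_j)\in F_k$. Then $q_k=h_k(c)\in B_k$ and $m_k(q_k)=c$. If $i\nsubseteq k$, then $i\nsubseteq j$, so $q_i=h_i(c)$. Therefore $q\in P_k$ and $m_k(q_k)=m_j(q_j)$.

It follows that $P=\bigcup_jP_j$ is a directed union, so it belongs to $\mathcal B^*$. It also follows that the rule $\mu(q)=m_j(q_j)$, for $q\in P_j$, defines a homomorphism $\mu\colon P\to A$.

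Finally, put $\varepsilon(c)=(h_i(c))_{i\in I}$. This is a homomorphism with $\varepsilon(c)\in P_{\{c\}}$ and $\mu\varepsilon(c)=c$. ∎

## 6. Proof of Theorem D

All algebras in this section are commutative monoids. We verify (L) in two steps.

* **Factorization.** Factor the inclusion $F\to A$ as $F\xrightarrow{e}B\xrightarrow{m}A$ with $B\in\mathcal B$. Then $e$ is injective.
* **Extension.** Find $Q\in\mathcal B^*$, an injective homomorphism $\iota\colon B\to Q$, and a homomorphism $h\colon A\to Q$ extending $\iota e$.

Finitely generated commutative monoids are finitely presented (Rédei [R]). So the first step is automatic when $A$ is a direct limit of members of $\mathcal B$.

### 6.1. Dimension groups (Problem 3)

Dimension groups are the direct limits of the *simplicial* ordered groups $(\mathbb Z^k,\mathbb N^k)$ under positive homomorphisms [EHS]. Such a group is *ultrasimplicial* if the maps can be taken injective. It is *$\mathbf E$-ultrasimplicial* if they can be taken to be order-embeddings [CW].

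Let $\mathcal B$ consist of the monoids isomorphic to some $\mathbb N^k$. A directed ordered abelian group is ultrasimplicial exactly when its positive cone lies in $\mathcal B^*$. Elliott [E] proved that every totally ordered abelian group is ultrasimplicial, and that some dimension groups are not. See [M] for a survey of later results.

Let $G$ be a dimension group and $A=G^+$. Given $F$, take a factorization $e,m$ through $B=\mathbb N^k$. The map $e$ extends to the subgroup $F-F$, and then, by divisibility, to a group homomorphism $\tilde e\colon G\to\mathbb Q^k$.

The partial order of a torsion-free ordered abelian group extends to a total group order [F, Chapter III]. Let $G'$ be $G$ with such an order, and let $Q$ be the positive cone of $G'\times\mathbb Q^k$, ordered lexicographically with $G'$ first. By Elliott's theorem, $Q\in\mathcal B^*$. Put
$$\iota(b)=(m(b),b),\qquad h(c)=(c,\tilde e(c)).$$
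Both maps take values in $Q$, the map $\iota$ is injective, and $h|_F=\iota e$.

By Theorem C, $G^+$ is a retract of some $P\in\mathcal B^*$. The monoid $P$ is cancellative and has no nonzero invertible elements. So it is the positive cone of an order on its group of differences $H$, and $H$ is ultrasimplicial. Passing to groups of differences makes $G$ a retract of $H$.

The negative assertion follows from an Archimedean obstruction already present in [CW]. In an $\mathbf E$-ultrasimplicial group, any two elements lie in a simplicial ordered subgroup. So $0\le na\le b$ for all $n\ge1$ forces $a=0$. This property passes to retracts, and it fails in the dimension group $\mathbb Z\times\mathbb Z$ with the lexicographic order. ∎

Thus Problem 3 has a negative answer as posed, and a positive answer with injective maps in place of order-embeddings.

### 6.2. The monoids of Goodearl, Pardo and Wehrung (Problem 4)

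For an abelian group $T$, let $T^0$ be $T$ with a new zero adjoined. Let $\mathcal B$ consist of the finite products of monoids $(\mathbb Z/n\mathbb Z)^0$. The case $n=1$ is the semilattice $\mathbf 2$. The direct limits $A$ of members of $\mathcal B$ form the class $\mathcal R_{\mathrm{ep}}$ of [GPW].

The following properties hold in each $(\mathbb Z/n\mathbb Z)^0$ and pass to finite products and direct limits.

1. If $x+y=0$, then $x=0$.
2. If $x+z=y+z$, then $2x+y=x+2y$.
3. For each $x$ there is $n\ge1$ with $(n+1)x=x$.

Let $F\subseteq A$ be finitely generated, and put $T=\mathbb Q/\mathbb Z$.

*Every homomorphism $\sigma\colon F\to\mathbf 2$ extends to $A$.* Declare $\tilde\sigma(x)=0$ exactly when $x+z\in\sigma^{-1}\{0\}$ for some $z\in A$. This defines a homomorphism vanishing on $\sigma^{-1}\{0\}$. Suppose that $x\in F$ and $x+z=y\in\sigma^{-1}\{0\}$. Property 3 gives $y+nx=y$ for some $n\ge1$, so $\sigma(x)=0$. Hence $\tilde\sigma$ extends $\sigma$.

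*Every homomorphism $\chi\colon F\to T$ extends to $A$.* By property 2, $\chi$ factors through the image of $F$ in the Grothendieck group of $A$. It extends to the subgroup generated by that image, and then to the whole group because $T$ is divisible. This gives an extension $\tilde\chi\colon A\to T$.

On a monoid with property 1, a homomorphism $\chi$ into $T$ induces a homomorphism $\chi^0$ into $T^0$. It sends $0$ to the new zero and agrees with $\chi$ elsewhere.

Now take a factorization $e,m$ through $B=\prod_{i=1}^k(\mathbb Z/n_i\mathbb Z)^0$. Let $\sigma_i\colon B\to\mathbf 2$ record whether the $i$th coordinate differs from the new zero. Let $\chi_i\colon B\to T$ be that coordinate viewed in $T$, with the new zero sent to $0_T$. Put
$$Q=(\mathbf 2\times T^0)^k,\qquad
\iota=(\sigma_i,\chi_i^0)_{i\le k},\qquad
h=\bigl(\widetilde{\sigma_ie},\,(\widetilde{\chi_ie})^0\bigr)_{i\le k}.$$
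Since $T$ is a directed union of finite cyclic groups, $Q\in\mathcal B^*$. The map $\iota$ is injective, and $h|_F=\iota e$ because $e^{-1}\{0\}=\{0\}$. Theorem C applies. ∎

### 6.3. Join-semidistributive semilattices (Problem 5)

A semilattice $A$ is *join-semidistributive* if $a\vee b=a\vee c$ implies $a\vee b=a\vee x$ for some $x\le b,c$. Fix such an $A$. Problem 5 asks only for a retract of a direct limit. We obtain a directed union.

For a finite set $Y\subseteq A$, call $x\in A$ *$Y$-prime* if, for every $Z\subseteq Y$, the inequality $x\le\bigvee Z$ implies $x\le z$ for some $z\in Z$. Taking $Z=\varnothing$ shows that such an $x$ is nonzero. The next lemma adapts the refinement argument behind canonical join representations [JK].

**Lemma 6.1.** If $s\in A$ and $Y\subseteq{\downarrow}s$ is finite, then $s$ is the join of a finite set of $Y$-prime elements.

*Proof.* We show that in any equation $a\vee x=s$, the term $x$ can be replaced by a finite join of $Y$-prime elements. The lemma is the case $a=0$, $x=s$. We use induction on $|\{y\in Y:x\nleq y\}|$.

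If $x$ is $Y$-prime, there is nothing to do. Otherwise $x\le z_1\vee\dots\vee z_n$, where $n\ge0$, $z_i\in Y$ and $x\nleq z_i$. Then $s=a\vee z_1\vee\dots\vee z_n$.

We replace the $z_i$ one at a time, keeping the join equal to $s$. If $a'$ is the join of the current terms other than $z_i$, then $a'\vee z_i=s=a'\vee x$. By join-semidistributivity, $z_i$ can be replaced by some $x_i\le x,z_i$.

We obtain $s=a\vee x_1\vee\dots\vee x_n$. Each $x_i$ lies below more elements of $Y$ than $x$ does. Apply the induction hypothesis to $x_1,\dots,x_n$ in turn. ∎

**Proposition 6.2.** For every finite subsemilattice $F\subseteq A$, the inclusion factors through a finite join-semidistributive lattice.

*Proof.* By upward recursion on $s\in F$, put $Y_s=\bigcup\{E_t:t\in F,\ t<s\}$, and choose a finite set $E_s$ of $Y_s$-prime elements with join $s$. Thus $E_0=\varnothing$.

Let $Z_s=\{s\}\times E_s$ and $Z=\bigcup_{s\in F}Z_s$. Order $Z$ by
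$$(s,x)<(t,y)\iff s>t\text{ and }x\le y.$$
For $t\in F$, the set $e(t)=\{(s,x)\in Z:x\le t\}$ is a down-set containing $Z_t$. Also $e(0)=\varnothing$. We claim:

(a) $Z_{t\vee t'}\subseteq e(t)\cup e(t')$.

(b) If $U$ is a down-set, $Z_t\subseteq U$ and $t\le s$, then $Z_s\cap e(t)\subseteq U$.

Claim (a) is clear when $t,t'$ are comparable. Otherwise $E_t\cup E_{t'}$ is a subset of $Y_{t\vee t'}$ with join $t\vee t'$, and (a) follows from primeness. Claim (b) is clear when $t=s$. If $t<s$ and $(s,x)\in e(t)$, then $x\le\bigvee E_t$. Primeness gives $x\le y$ for some $y\in E_t$, so $(s,x)<(t,y)\in U$.

By (a) and (b), for each down-set $U$ the set $\{t\in F:Z_t\subseteq U\}$ is closed under joins. It contains $0$, so it has a largest element $\nu(U)$. Put
$$\overline U=U\cup e(\nu(U)).$$
Applying (b) with $t=\nu(U)$ and $s=\nu(\overline U)$ gives $Z_s\subseteq U$. Hence $\nu(\overline U)=\nu(U)$. So $U\mapsto\overline U$ is a closure operator on down-sets. Its closed sets form a finite lattice $L$, with meet $\cap$ and join $\overline{U\cup V}$.

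Suppose that $U\vee V=U\vee V'=T$ in $L$, and put $s=\nu(T)$. Then $\nu(U\cup V)=\nu(U\cup V')=s$, so both unions contain $Z_s$ and $T\setminus e(s)$. So does their intersection $U\cup(V\cap V')$, whose closure is therefore $T$. Thus $L$ is join-semidistributive.

For a down-set $U$, put $m(U)=\bigvee\{x:(s,x)\in U\}\in A$. Then $m(e(t))=t$ and $\nu(U)\le m(U)$. Hence $m(\overline U)=m(U)$, and $\nu(e(t))=t$, so that $e(t)\in L$. It follows that $m\colon L\to A$ is a homomorphism. By (a), $e(t)\vee e(t')=e(t\vee t')$, so $e\colon F\to L$ is a homomorphism too. Their composite is the inclusion. ∎

*Proof of Theorem D(3).* Let $\mathcal B$ be the class of finite atomistic join-semidistributive lattices, viewed as semilattices. It is closed under binary products. Let $F$ and $L$ be as in Proposition 6.2.

Every finite join-semidistributive lattice has a lattice embedding into a member of $\mathcal B$ [AGT, Theorem 1.11]. Take such an embedding $j\colon L\to B$, and replace $B$ by ${\downarrow}j(1)$, which is still in $\mathcal B$. Then $\rho(b)=\min\{l\in L:b\le j(l)\}$ defines a homomorphism $B\to L$. Redefining $j(0)$ to be $0$ gives a homomorphism right inverse to $\rho$. Hence the inclusion $F\to A$ factors through $B$, which is the factorization step.

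For the extension step, embed the semilattice $B$ into a finite Boolean semilattice $Q\in\mathcal B$. Every homomorphism $\sigma\colon F\to\mathbf 2$ extends to $A$: send $x$ to $0$ exactly when $x\le\max\sigma^{-1}\{0\}$. So every homomorphism $F\to Q$ extends to $A$, and Theorem C applies. ∎
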